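# Conservation laws shorten randomized quantum simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The qDrift protocol simulates a Hamiltonian of one-norm $\lambda$ for time $t$ to error $\epsilon$ with $2\lambda^2t^2/\epsilon$ gates. Yang's physDrift samples number-conserving groups of Pauli strings, but comes with no proven saving. We show that a continuous-time version reaches infidelity $\epsilon$ with $\Lambda^2t^2/\epsilon+\lambda t$ gates on average, where $\Lambda\le\lambda$ measures the terms on the ideal evolving state. The bound has no remainder term, and conservation laws control it in advance. For $\eta$ electrons in $n$ spin orbitals the count becomes $2\lambda\lambda_\eta t^2/\epsilon$, with $\lambda_\eta=O((\eta/n)^2\lambda)$ for evenly spread two-body terms. For positive terms and inputs of energy at most $\Delta$ it becomes $2\lambda\Delta t^2/\epsilon$. We prove worst-case lower bounds for arbitrary circuits that match these counts up to constant or logarithmic factors, and obtain corresponding savings in randomized phase estimation.

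## I. Introduction

Simulating quantum dynamics was Feynman's motivation for a quantum computer [1]. Lloyd [2] gave an algorithm for a sum of local terms $H=\sum_{j=1}^LH_j$, approximating $e^{-iHt}$ by

$$\Big(\prod_{j=1}^Le^{-iH_jt/r}\Big)^r .$$

Higher-order formulas [3], truncated Taylor series [4] and quantum signal processing [5] improve the dependence on time and precision. Without further structure, all of them pay for each of the $L$ terms, and a molecule has $L=O(n^4)$.

Randomization removes this dependence. With $\lambda=\sum_j\|H_j\|$, qDrift [6] uses about $2\lambda^2t^2/\epsilon$ gates and no ancillas. Composite qDrift [7] Trotterizes the large terms and samples the rest. Zlokapa, Allen and Harrow [8] proved it essentially optimal when only the term norms are specified, so further progress must use the Hamiltonian's structure or the input.

Yang [9] proposed using particle number. That protocol, physDrift, samples whole fermionic terms, as does the later work [10]. It is supported by hydrogen-chain numerics and by a lemma arguing that grouping does not increase the qDrift error bound. Three other lines of work are close to ours.

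1. Wu, Fan and Zhang [11] sample terms in proportion to their standard deviations, using a leading-order expansion of one step. Coyle et al. [12] optimize a truncated short-time expansion for a given state and observable.
2. Morisaki and Fujii [13] prove nonasymptotic bounds for Haar-random inputs. They leave low-energy and fixed-particle-number inputs to future work.
3. Gong, Zhou and Li [14] bound qDrift on low-energy states of local spin models. Their bound is quadratic in the energy and depends on the interaction degree.

Savings from particle number and energy are known for deterministic methods [15–17]. In particular, spectral amplification replaces $\lambda$ by about $\sqrt{\lambda\Delta}$ in block-encoding algorithms [17].

We prove an exact error identity for every input state and derive the following gate counts from it.

| Setting | Norm-based count [6, 19] | This paper |
|---|---|---|
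| Given input, infidelity $\epsilon$ | $2\lambda^2t^2/\epsilon$ | $\Lambda^2t^2/\epsilon+\lambda t$ |
| All $\eta$-electron inputs | $2\lambda^2t^2/\epsilon$ | $2\lambda\lambda_\eta t^2/\epsilon$ |
| Positive terms, energy at most $\Delta$ | $2\lambda^2t^2/\epsilon$ | $2\lambda\Delta t^2/\epsilon$ |
| Positive terms, ground energy $\le\Delta$ to precision $\delta$ | $\tilde O(\lambda^2/\delta^2)$ | $\tilde O(\lambda\Delta/\delta^2)$ |

The Poisson sampling we use is due to Granet and Dreyer [18], for terms that square to the identity. Our contributions are the error identity, its consequences and the lower bounds.

Section II describes the model and Section III the protocols. Section IV contains the results, and Section V discusses their limits. The longer proofs are in the appendices.

## II. Background

### A. Chemistry model

Take $n$ fermionic modes, with $n_p=a_p^\dagger a_p$ and $\hat N=\sum_pn_p$. For a set $I$ of one or two modes, let $a_I$ be the ordered product of their annihilators and $n_I=\prod_{p\in I}n_p$. Up to a constant, a molecular Hamiltonian with real integrals is

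$$H=\sum_jh_jA_j,\qquad h_j>0,\qquad\lambda=\sum_jh_j. \tag{1}$$

Each $A_j$ is either $\pm n_I$ or an excitation $\pm(B+B^\dagger)$, where $B=a_I^\dagger a_J$, $|I|=|J|$ and $I\ne J$. For an excitation, $B^2=0$ and

$$BB^\dagger=n_I\prod_{p\in J\setminus I}(1-n_p),\qquad B^\dagger B=n_J\prod_{p\in I\setminus J}(1-n_p). \tag{2}$$

These projectors are mutually orthogonal. Hence every $A_j^2$ is a projector, diagonal in the basis of Slater determinants, and $A_j$ has eigenvalues in $\{0,\pm1\}$.

### B. Transformation and Pauli gadgets

The Jordan–Wigner transformation maps $A_j$ to at most eight commuting Pauli strings. A *double excitation*, meaning one on four distinct modes, gives eight strings with coefficients $\pm1/8$. Each has $X$ or $Y$ on exactly those four modes.

Thus $e^{-i\theta A_j}$ is exactly a product of at most eight Pauli rotations. With the Bravyi–Kitaev mapping it costs $O(\log n)$ two-qubit gates [21]. In upper bounds, a gate means one unitary function of one term. For terms on a bounded number of qubits this costs $O(1)$ two-qubit gates.

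## III. Randomized protocols

### A. Metric

All spaces are finite dimensional. Inputs are unit vectors $\psi$, possibly entangled with a reference system. Let $\psi_t=e^{-iHt}\psi$, and let $\rho$ be the output averaged over the random circuit.

The *infidelity* is $1-\langle\psi_t|\rho|\psi_t\rangle$. It is at most the *trace distance* $\frac12\|\rho-|\psi_t\rangle\langle\psi_t|\|_1$. The *diamond distance on a subspace* is the largest trace distance over inputs supported there. We use a single-state form of the mixing lemma [22].

**Lemma 1.** For a random unitary $V$, put $\chi=\mathbb EV\psi-\psi_t$ and $D=\mathbb E\|V\psi-\psi_t\|^2$. The infidelity is at most $D$, and the trace distance is at most $2\|\chi\|$.

*Proof.* For the first claim, average $1-|z|^2\le2-2\operatorname{Re}z$ with $z=\langle\psi_t|V\psi\rangle$. For the second, put $\xi=V\psi-\psi_t$. Then

$$\rho-|\psi_t\rangle\langle\psi_t|=|\chi\rangle\langle\psi_t|+|\psi_t\rangle\langle\chi|+\mathbb E|\xi\rangle\langle\xi| .$$

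The trace distance is therefore at most $\|\chi\|+D/2$, and $D=-2\operatorname{Re}\langle\psi_t|\chi\rangle\le2\|\chi\|$. ∎

### B. qDrift

For a Pauli expansion $H=\sum_ac_aP_a$ with $\lambda=\sum_a|c_a|$, each of the $N$ steps of qDrift draws $a$ with probability $|c_a|/\lambda$ and applies $e^{-i\operatorname{sgn}(c_a)\lambda tP_a/N}$. A double excitation has operator norm one and Pauli one-norm one. Grouping its strings therefore leaves the bound $2\lambda^2t^2/\epsilon$ unchanged, and a finer analysis is needed to see a gain.

### C. Poisson sampling

Let $H=\sum_jH_j$ with Hermitian terms, $\|H_j\|\le h_j$ and $\lambda=\sum_jh_j$. Choose $u_j\in(0,1]$ and set

$$r_j=\frac{h_j}{2}\Big(u_j+\frac1{u_j}\Big),\qquad W_j=e^{-i\arcsin(H_j/r_j)}. \tag{3}$$

Give each term an independent Poisson clock of rate $r_j$, and apply $W_j$ whenever clock $j$ rings. Let $V_t$ be the circuit built by time $t$. Its mean gate count is $N=\int_0^t\sum_jr_j\,ds$.

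Each $W_j$ has every symmetry of $H_j$. For Eq. (1), $W_j=e^{-i\theta_jA_j}$ with $\theta_j=2\arctan u_j$. A common value $u_j=u$ gives a continuous-time physDrift with absolute weights, and then

$$N\le\lambda t/u. \tag{4}$$

The actual count $X$ satisfies $\mathbb E2^X=e^N$. Stopping after $\lceil2N+\log_2(1/\epsilon)\rceil$ gates therefore adds at most $\epsilon$ to the error.

In Lemma 2 and Theorems 1 and 2, $u_j$ and $H_j$ may depend continuously on time, with $\psi_s$ solving the Schrödinger equation.

**Lemma 2.** The mean $M_s=\mathbb EV_s$ satisfies $\dot M_s=-(iH+\Gamma)M_s$, where

$$0\le\Gamma:=\sum_j\Big(r_j-\sqrt{r_j^2-H_j^2}\Big)\le\sum_j\frac{u_jH_j^2}{h_j}. \tag{5}$$

The upper bound is an equality if each $H_j$ has eigenvalues in $\{0,\pm h_j\}$.

*Proof.* In $[s,s+ds]$, clock $j$ rings with probability $r_j\,ds+o(ds)$, independently of $V_s$. Two rings have probability $o(ds)$. So $\dot M_s=\sum_jr_j(W_j-1)M_s$, and $r_jW_j=\sqrt{r_j^2-H_j^2}-iH_j$. For $|x|\le h_j$,

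$$r_j-\sqrt{r_j^2-x^2}=\frac{x^2}{r_j+\sqrt{r_j^2-x^2}}\le\frac{x^2}{r_j+\sqrt{r_j^2-h_j^2}}=\frac{u_jx^2}{h_j},$$

with equality at $x=0,\pm h_j$. ∎

## IV. Conservation laws

### A. Main result

For single Pauli strings, $\Gamma$ is a scalar and damps all states equally. For grouped terms it is an operator, which can be small on the ideal trajectory and large elsewhere. The random circuit leaves that trajectory, so one might expect early errors to amplify later ones. The next identity shows that this feedback can only lower the mean-square error.

**Theorem 1.** Let $\chi_s=M_s\psi-\psi_s$ and $D_s=\mathbb E\|V_s\psi-\psi_s\|^2$. Then

$$D_t+\|\chi_t\|^2+2\int_0^t\langle\chi_s|\Gamma|\chi_s\rangle\,ds=2\int_0^t\langle\psi_s|\Gamma|\psi_s\rangle\,ds. \tag{6}$$

Moreover,

$$\text{infidelity}\le2\int_0^t\langle\psi_s|\Gamma|\psi_s\rangle\,ds,\qquad\text{trace distance}\le2\int_0^t\|\Gamma\psi_s\|\,ds. \tag{7}$$

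*Proof.* Since $V_s$ is unitary, $D_s=2-2\operatorname{Re}\langle\psi_s|M_s\psi\rangle$. Differentiating with Lemma 2, the Hamiltonian terms cancel and

$$\dot D_s=2\langle\psi_s|\Gamma|\psi_s\rangle+2\operatorname{Re}\langle\psi_s|\Gamma|\chi_s\rangle .$$

Also $\dot\chi_s=-(iH+\Gamma)\chi_s-\Gamma\psi_s$, so

$$\frac d{ds}\|\chi_s\|^2=-2\langle\chi_s|\Gamma|\chi_s\rangle-2\operatorname{Re}\langle\psi_s|\Gamma|\chi_s\rangle .$$

The cross terms cancel in the sum. Integrating from $D_0=0$ and $\chi_0=0$ gives Eq. (6).

Every term on its left is nonnegative, so Lemma 1 gives the infidelity bound. The propagator of $-(iH+\Gamma)$ is a contraction, so Duhamel's formula gives $\|\chi_t\|\le\int_0^t\|\Gamma\psi_s\|\,ds$. Lemma 1 then gives the trace-distance bound. ∎

**Theorem 2.** Let $\sigma_j(s)\ge\|H_j\psi_s\|$ be known continuous functions, and put

$$\Lambda=\frac1t\int_0^t\sum_j\sigma_j(s)\,ds .$$

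Poisson sampling reaches infidelity at most $\epsilon$ with

$$N\le\frac{\Lambda^2t^2}{\epsilon}+\lambda t. \tag{8}$$

*Proof.* Set $c=\epsilon/(2\Lambda t)$ and $u_j=\min\{1,ch_j/\sigma_j\}$, with $u_j=1$ where $\sigma_j=0$. By Eqs. (5) and (7), the infidelity is at most

$$2\int_0^t\sum_j\frac{u_j\sigma_j^2}{h_j}\,ds\le2c\Lambda t=\epsilon .$$

In both cases of the minimum, $r_j\le\sigma_j/(2c)+h_j$. Summing and integrating gives Eq. (8). If $\Lambda=0$, all $u_j=1$, the error vanishes and $N=\lambda t$. ∎

We may subtract $\langle\psi_s|H_j|\psi_s\rangle$ from each term, which changes only a global phase and at most doubles $h_j$. Then $\sigma_j$ can be the standard deviation of $H_j$. The leading-order count suggested by Ref. [11] thus holds at all times and finite $N$, up to an additive $2\lambda t$.

For a maximally entangled input, $\|H_j\psi_s\|$ is the normalized Hilbert–Schmidt norm of $H_j$. This special case recovers the scaling of Ref. [13], up to the additive $\lambda t$.

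Conservation laws remove the need to know the trajectory. Define

$$K=\sum_jH_j^2/h_j .$$

If $K\le Q$ and $[Q,H]=0$, a common $u$ gives infidelity at most $2ut\langle\psi|Q|\psi\rangle$. We now take $Q$ to be a function of particle number, and then the energy.

### B. Particle number conservation

For Eq. (1), $K=\sum_jh_jA_j^2$ is diagonal. Let $\lambda_\eta$ be its norm on the $\eta$-electron sector. This is the largest total weight of terms that do not annihilate a given determinant, so $\lambda_\eta\le\lambda$. Also define

$$\Lambda_\eta=\max_\omega\sum_jh_j\sqrt{\operatorname{Tr}\omega A_j^2},$$

where $\omega$ ranges over density matrices on the sector. Cauchy–Schwarz gives $\Lambda_\eta^2\le\lambda\lambda_\eta$.

**Theorem 3.** The Hamiltonian (1) can be simulated to diamond distance $\epsilon$ on the $\eta$-electron sector, using only number-conserving gates $e^{-i\theta A_j}$, with

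$$N\le\min\Big\{\frac{2\lambda\lambda_\eta t^2}{\epsilon},\ \frac{\Lambda_\eta^2t^2}{\epsilon}+\lambda t\Big\}. \tag{9}$$

*Proof.* Since $\pm A_j\le A_j^2$, the norm of $H$ on the sector is at most $\lambda_\eta$. If $2\lambda_\eta t<\epsilon$, the empty circuit suffices. Otherwise take $u=\epsilon/(2\lambda_\eta t)$. Then $\Gamma=uK$ preserves the sector and $\|\Gamma\psi_s\|\le u\lambda_\eta$. Equations (4) and (7) give the first bound.

For the second, discard terms that vanish on the sector. Let $\omega_*$ attain $\Lambda_\eta$ and put $\sigma_j=h_j(\operatorname{Tr}\omega_*A_j^2)^{1/2}$. Every $\sigma_j$ is positive. Otherwise, mixing in a small fraction $x$ of the maximally mixed sector state would gain $\Omega(\sqrt x)$ and lose only $O(x)$.

The derivative of the objective at $\omega_*$ towards any $\omega$ is nonpositive. This says that

$$\sum_jh_j^2A_j^2/\sigma_j\le\Lambda_\eta\quad\text{on the sector.}$$

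Choose $u_j=\min\{1,ch_j/\sigma_j\}$ with $c=\epsilon/(2\Lambda_\eta t)$. Then $\Gamma\le c\Lambda_\eta$ on the sector, so Eq. (7) bounds the diamond distance by $\epsilon$. The gates are counted as in Theorem 2. ∎

Ref. [9] compares two sampling rules numerically. The rule just constructed is optimal for the bound $2t\|\Gamma\|$ on the sector, up to the additive $\lambda t$. Indeed, $\Gamma\ge\sum_jH_j^2/(2r_j)$, so any constant rates give $2t\operatorname{Tr}\omega_*\Gamma\ge\Lambda_\eta^2t^2/N$ by Cauchy–Schwarz.

An upper bound on $\lambda_\eta$ can be used in its place, and one is computable in a single pass over the integrals. Let $\kappa(I)$ be the total weight of terms having $I$ as an index set, and let $\kappa_k=\max_{|I|=k}\kappa(I)$. Equation (2) gives

$$K\le\sum_I\kappa(I)n_I\le q(\hat N),\qquad q(\eta):=\kappa_1\eta+\kappa_2\binom\eta2. \tag{10}$$

Let $\lambda^{(k)}$ be the weight of the $k$-body terms, so that $\sum_{|I|=k}\kappa(I)\le2\lambda^{(k)}$. If each $\kappa_k$ is at most $C$ times the corresponding average, then

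$$\lambda_\eta\le q(\eta)\le2C\Big[\frac\eta n\lambda^{(1)}+\Big(\frac\eta n\Big)^2\lambda^{(2)}\Big].$$

The saving carries over to composite qDrift [7]. A fixed-order Suzuki formula that treats the sampled part $H'$ as one summand evolves under $\pm H'$ for total time $O(t)$. Use a common $u$ on all these segments. Their errors add, because every gate preserves the sector. The sampling cost falls from $O(\lambda'^2t^2/\epsilon)$ to $O(\lambda'\lambda'_\eta t^2/\epsilon)$, where primes refer to $H'$.

### C. Energy conservation

**Theorem 4.** Let $H=\sum_jH_j$ with $H_j\ge0$ and $\lambda=\sum_j\|H_j\|$. For every $\Delta>0$ there is a random circuit, independent of the input, with

$$N\le\frac{2\lambda\Delta t^2}{\epsilon} \tag{11}$$

and the following guarantees.

(a) The infidelity is at most $\epsilon$ whenever $\langle\psi|H|\psi\rangle\le\Delta$.

(b) The trace distance is at most $\epsilon$ whenever $\|H\psi\|\le\Delta$. In particular, the diamond distance is at most $\epsilon$ on the subspace of energy at most $\Delta$.

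*Proof.* Let $\mu_1<\dots<\mu_k$ be the positive eigenvalues of $H_j$ and put $\mu_0=0$. Then

$$H_j=\sum_l(\mu_l-\mu_{l-1})\,\mathbf 1[H_j\ge\mu_l].$$

These weights sum to $\|H_j\|$. So we may assume that every term is a positive multiple of a projector, with the same $\lambda$. Then $K=H$, and for a common $u$ Lemma 2 gives

$$\Gamma=uH,\qquad\mathbb EV_t=e^{-(u+i)tH}. \tag{12}$$

Both $\langle\psi_s|H|\psi_s\rangle$ and $\|H\psi_s\|$ are conserved. If $2\Delta t\ge\epsilon$, take $u=\epsilon/(2\Delta t)$ and apply Eqs. (4) and (7).

Otherwise use the empty circuit. It satisfies $\|\psi_t-\psi\|^2\le2t\langle\psi|H|\psi\rangle$, because $1-\cos x\le x$ for $x\ge0$, and also $\|\psi_t-\psi\|\le t\|H\psi\|$. ∎

No locality, degree bound or spectral gap is assumed. For comparison, Theorem 1 of Ref. [14] treats $L$ groups of at most $M$ interactions, of locality $k$, degree $d$ and strength at most $J$. Its step count has leading term $\tilde O(L^2(\Delta+dkJ)^2t^2/\epsilon)$, and a step evolves a whole group. Counting $M$ gates per step and using $\lambda\le LMJ$, this exceeds Eq. (11) by a factor of order at least $L(\Delta+dkJ)^2/(J\Delta)$.

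As an example, take the disordered ferromagnet

$$H=\sum_{p<q}J_{pq}\frac{1-\mathrm{SWAP}_{pq}}2,\qquad 0<J_{pq}=\Theta(1/n).$$

Here $\lambda=\Theta(n)$. Each projector is at most $n_p+n_q$, where $n_p$ marks a flipped spin, so states with $O(1)$ flipped spins have $\Delta=O(1)$. At fixed $t$ and $\epsilon$, Eq. (11) gives $O(n)$ two-qubit gates. The qDrift and composite qDrift bounds are $\Omega(n^2)$, as is the cost of any method that applies every term.

### D. Optimality

For lower bounds, a *randomized circuit* is any input-independent distribution over circuits of one- and two-qubit gates. Ancillas are allowed, and the distribution may depend on $H$ in any way.

**Theorem 5.** Let $0<\Delta\le\lambda$, $0<\epsilon\le1/32$ and $\Delta^2t^2\ge32\epsilon$. There is a sum $H$ of positive two-qubit terms, of one-norm at most $\lambda$, with the following property. Every randomized circuit with infidelity at most $\epsilon$ on the subspace of energy at most $\Delta$ uses, on average, at least

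$$\frac{\lambda\Delta t^2}{1024\,\epsilon}$$

two-qubit gates.

Thus Theorem 4 is optimal up to a constant. A condition on $\Delta t$ is necessary, since the empty circuit has infidelity at most $\Delta^2t^2$ on this subspace. The proof is in Appendix A.

That instance is sparse. The next theorem, proved in Appendix B, covers Hamiltonians with between $\Theta(n^2)$ and $\Theta(n^4)$ terms.

**Theorem 6.** Let $n=4m\ge16$, $2\le\eta\le n/4$, $t>0$ and $0<\epsilon\le10^{-5}$. Let $L=m^2g$ for an integer $1\le g\le m^2$. There is a sum of $L$ double excitations with

$$\lambda_\eta\le4(\eta/n)^2\lambda,\qquad64L\le\lambda\lambda_\eta t^2/\epsilon\le1024L,$$

for which the following hold.

(a) Every randomized circuit with diamond distance at most $\epsilon$ on the $\eta$-electron sector has mean gate count

$$\Omega\Big(\frac{\lambda\lambda_\eta t^2}{\epsilon\log(n/\epsilon)}\Big).$$

(b) For every $\eta$-electron input, Pauli qDrift with $N\ge2\lambda t$ steps needs $N\ge\lambda^2t^2/(6\epsilon)$ to reach infidelity $\epsilon$.

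Theorem 3 uses at most $8(\eta/n)^2\lambda^2t^2/\epsilon$ grouped gates here. Grouping therefore reduces the true cost by a factor $\Omega((n/\eta)^2)$, and no circuit improves on it by more than logarithmic factors.

### E. Energy estimation

Given a trial state with squared ground-space overlap at least $p$, Wan, Berta and Campbell [19] estimate the ground energy $E_0$ to precision $\delta$. They use $\tilde O(p^{-2})$ Hadamard tests of $O(\lambda^2\delta^{-2}\log^2(1/p))$ rotations each. Partially randomized methods also pay the squared one-norm of the sampled part [20].

**Theorem 7.** Assume one of the following.

(i) The terms are positive and $E_0\le\Delta$.

(ii) The Hamiltonian is (1), $\eta\ge2$ and $\Delta=q(\eta)$. The trial state lies in the $\eta$-electron sector, and $E_0$ is the lowest energy there.

Let $0<\delta\le\Delta$, $0<\zeta\le1/2$ and $k=\lceil\log_4(5/p)\rceil$. Then $E_0$ can be estimated within $\delta$, with probability at least $1-\zeta$, from $O\big(p^{-2}\log\frac{k\Delta}{\delta\zeta}\big)$ Hadamard tests. Each test uses on average at most

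$$\frac{64k^2\lambda\Delta}{\delta^2}$$

controlled gates, plus $(n/\eta)^2$ controlled reflections on at most four modes in case (ii).

The proof is in Appendix C.

## V. Discussion

The mean-square error of Poisson sampling is at most its first-order value on the ideal trajectory. A conserved quantity that dominates $\sum_jH_j^2/h_j$ therefore replaces one factor of $\lambda$ in the gate count. This gives the grouping of Ref. [9] a provable and nearly optimal advantage. It is consistent with Ref. [8], whose lower bound concerns unrestricted inputs.

The gain has limits.

- At fixed filling $\eta/n$, the saving from particle number is in general only a constant.
- The energy $\Delta$ is measured from the zero of the positive decomposition, so strong frustration gives $\Delta=\Theta(\lambda)$.
- The one-norm is that of the decomposition sampled. It can exceed the Pauli one-norm when strings from different terms cancel.
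- Deterministic methods remain better at sufficiently long times or high precision.

Our results are analytical and assume noiseless gates. Evaluating $\Lambda$ and $\Lambda_\eta$ for molecules in large basis sets would show how much is saved in practice.

## Appendix A: Lower bound at low energy

We adapt the untouched-qubit argument of Refs. [8, 23] by placing a few particles at random positions. Set

$$\eta=\Big\lfloor\frac{\Delta^2t^2}{32\epsilon}\Big\rfloor,\qquad h=\frac\Delta\eta,\qquad L=\Big\lfloor\frac\lambda h\Big\rfloor\ge\eta,\qquad\theta=ht .$$

Then $32\epsilon\le\eta\theta^2\le64\epsilon$, so $\theta<\pi/2$. On $L$ pairs of qubits, take

$$H=h\sum_{j=1}^Lb_j^\dagger b_j,\qquad b_j=\frac{a_{2j-1}-a_{2j}}{\sqrt2}.$$

Under Jordan–Wigner, each $b_j^\dagger b_j$ is a projector on pair $j$.

For a set $S$ of $\eta$ pairs, the input is $|10\rangle$ on each pair in $S$ and $|00\rangle$ elsewhere. It is supported on energies at most $\eta h=\Delta$. Up to a phase, each pair in $S$ should evolve to

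$$\cos(\theta/2)|10\rangle+i\sin(\theta/2)|01\rangle .$$

This state has fidelity at most $\cos^2(\theta/2)\le e^{-\theta^2/4}$ with any product state.

Fix a circuit with at most $L/4$ two-qubit gates. At least $L/2$ pairs meet none of these gates, and their qubits remain in a product state. If $k$ of these pairs lie in $S$, the infidelity is at least

$$1-e^{-k\theta^2/4}\ge\frac k\eta\big(1-e^{-\eta\theta^2/4}\big)\ge\frac k\eta\big(1-e^{-8\epsilon}\big),$$

where the first step uses concavity in $k$. For uniformly random $S$ we have $\mathbb Ek\ge\eta/2$, so the average infidelity exceeds $2\epsilon$.

Suppose a randomized circuit has mean two-qubit count at most $L/8$. By Markov's inequality it has at most $L/4$ such gates with probability at least $1/2$. Some $S$ then has infidelity above $\epsilon$. Finally,

$$\frac L8\ge\frac{\lambda\eta}{16\Delta}\ge\frac{\lambda\Delta t^2}{1024\,\epsilon},$$

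which proves Theorem 5. ∎

## Appendix B: Lower bounds at fixed particle number

**The instances.** Split the modes into four blocks, each indexed by $\mathbb Z_m$. Fix $g$ distinct shifts $d\in\mathbb Z_m^2$. For each $(x,y)\in\mathbb Z_m^2$ and each shift, take the double excitation between modes $(x,y)$ of blocks 1 and 2 and modes $(x,y)+d$ of blocks 3 and 4. These $L$ terms have distinct sets of four modes, and each mode lies in a fraction $4/n$ of them.

For $s\in\{\pm1\}^L$ let $H_s=h\sum_js_jA_j$, so $\lambda=hL$. A determinant with $\eta_i$ electrons in block $i$ is annihilated by all but at most $g(\eta_1\eta_2+\eta_3\eta_4)\le g\eta^2/4$ terms. Hence $\lambda_\eta\le4(\eta/n)^2\lambda$.

Write $\operatorname{tr}$ for the normalized trace on the sector. Then $\operatorname{tr}A_j=0$ and $\operatorname{tr}A_jA_k=w\delta_{jk}$, where

$$w=\frac{2\eta(\eta-1)(n-\eta)(n-\eta-1)}{n(n-1)(n-2)(n-3)}\ge\frac{\eta^2}{4n^2}.$$

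Since $\operatorname{tr}K=\lambda w$, we have $\lambda w\le\lambda_\eta\le16\lambda w$. Choose $h$ so that

$$\theta^2:=h^2Lwt^2=64\epsilon .$$

This gives the stated range of $\lambda\lambda_\eta t^2/\epsilon$, and $\theta<1/24$.

**Part (a).** We find exponentially many well-separated target states and then count circuits.

In the average of $\operatorname{tr}H_s^4$ over signs, only paired indices survive. Cauchy–Schwarz gives $|\operatorname{tr}A_jA_kA_jA_k|\le\operatorname{tr}A_j^2A_k^2$. Therefore

$$\mathbb E_s\operatorname{tr}(tH_s)^4\le3t^4h^2\operatorname{tr}K^2\le3t^4h^2\lambda_\eta\lambda w\le48\theta^4 .$$

Call $s$ good if $\operatorname{tr}(tH_s)^4\le100\theta^4$. At least half of all $s$ are good.

Let $\Phi$ be maximally entangled between the sector and a reference. The vectors $v_s=tH_s\Phi/\theta$ have unit norm and are orthogonal to $\Phi$. They satisfy $\|v_s-v_{s'}\|^2=4\operatorname{dist}(s,s')/L$, where $\operatorname{dist}$ is Hamming distance.

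For good $s$, the inequality $|e^{-ix}-1+ix|\le x^2/2$ gives

$$\Phi_s:=e^{-itH_s}\Phi=\Phi-i\theta v_s+R_s,\qquad\|R_s\|\le5\theta^2,\qquad|\langle\Phi|\Phi_s\rangle-1|\le\theta^2/2 .$$

Put $\rho_s=|\Phi_s\rangle\langle\Phi_s|$ and $P=1-|\Phi\rangle\langle\Phi|$. Then

$$\|P\rho_s\Phi+i\theta v_s\|\le\theta^3/2+5\theta^2\le6\theta^2 .$$

The trace distance of two pure states equals the operator norm of the difference of their projectors. For good $s,s'$ with $\operatorname{dist}(s,s')\ge L/4$, it is thus at least

$$\|P(\rho_s-\rho_{s'})\Phi\|\ge\theta-12\theta^2\ge4\sqrt\epsilon .$$

By Hoeffding's inequality, a Hamming ball of radius $L/4$ has at most $2^Le^{-L/8}$ points. Greedy selection gives at least $e^{L/8}/2\ge e^{L/16}$ good sign vectors with this separation.

Suppose each selected $H_s$ has a randomized circuit with error at most $\epsilon$ and mean count at most $N$. Apply Markov's inequality to the count and to the infidelity on $\Phi$. For each $s$, some single circuit has at most $G=\lfloor3N\rfloor$ gates and infidelity at most $3\epsilon$. Its output is within trace distance $\sqrt{3\epsilon}$ of $\rho_s$. In particular $G\ge1$, since the empty circuit cannot serve two selected targets.

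Round every gate to a fixed net of operator-norm precision $\sqrt\epsilon/(4G)$. The output remains at distance less than $2\sqrt\epsilon$ from $\rho_s$. Different selected $s$ therefore have different rounded circuits.

A circuit touches at most $2G$ ancillas, and a gate has a bounded number of real parameters. So there are at most $(C(n+G)/\epsilon)^{CG}$ rounded circuits, for an absolute constant $C$. This number is at least $e^{L/16}$. Either $G\ge L$, or $n+G\le2n^4$ and $G=\Omega(L/\log(n/\epsilon))$. Part (a) thus holds for some $s$.

**Part (b).** This holds for every $s$. The Pauli one-norm of $H=H_s$ is $\lambda$. With $\varphi=\lambda t/N\le1/2$, one qDrift step is

$$\rho\mapsto\cos^2\!\varphi\,\rho-\frac{i\sin\varphi\cos\varphi}{\lambda}[H,\rho]+\sin^2\!\varphi\;\mathbb E_aP_a\rho P_a .$$

Let $\Pi$ project onto the sector. Since $[H,\Pi]=0$, the commutator does not affect $\operatorname{Tr}\Pi\rho$.

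The operator $F=\mathbb E_aP_a\Pi P_a$ is diagonal and at most $1$. A string keeps an $\eta$-electron determinant in the sector only if exactly two of its four modes are occupied. The mean number occupied is $4\eta/n\le1$, so this has probability at most $1/2$. Hence $F\le1-\Pi/2$.

The leakage $\ell_k=1-\operatorname{Tr}\Pi\rho_k$ after $k$ steps therefore obeys

$$\ell_{k+1}\ge\big(1-\tfrac32\sin^2\varphi\big)\ell_k+\tfrac12\sin^2\varphi,\qquad\ell_0=0 .$$

Using $\varphi^2\le\frac32\sin^2\varphi\le1$, we obtain

$$\ell_N\ge\tfrac13\big(1-e^{-\lambda^2t^2/N}\big).$$

The infidelity is at least $\ell_N$. Infidelity at most $\epsilon$ thus forces $\lambda^2t^2/N\le-\ln(1-3\epsilon)\le6\epsilon$. ∎

## Appendix C: Energy estimation

We follow the statistical approach of Refs. [19, 24], with a filter that stays nonnegative under the damping in Eq. (12). Put

$$a=4/\delta,\qquad T=2ka,\qquad u=1/(T\Delta)\le1 .$$

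Draw $\tau$ and $\tau'$ independently, each a sum of $k$ independent uniform variables on $[0,a]$. Draw independent Poisson circuits $V_\tau$ and $V'_{\tau'}$ with common parameter $u$.

Two Hadamard tests of $V'^\dagger_{\tau'}V_\tau$ give a variable $Z\in\{\pm1\pm i\}$. Its mean, given the times, is $\langle M_{\tau'}^\dagger M_\tau\rangle$ in the trial state. By Eq. (4), each test has mean gate count at most $\lambda T/u=64k^2\lambda\Delta/\delta^2$.

**Case (i).** For $|y|\le\Delta$, the weight $w_y=e^{(u+i)\tau y+(u-i)\tau'y}$ has modulus at most $e$. Equation (12) gives

$$F(y):=\mathbb E[w_yZ]=\langle f(H-y)\rangle,\qquad f(x)=|\mathbb Ee^{-z\tau}|^2=\Big|\frac{1-e^{-za}}{za}\Big|^{2k}, \tag{13}$$

where $z=(u+i)x$.

**Case (ii).** We first make the damping constant on the sector. By Eqs. (2) and (10),

$$q(\hat N)-K=\sum_{\text{excitations}}h_j\big[(n_I-BB^\dagger)+(n_J-B^\dagger B)\big]+\sum_I\big(\kappa_{|I|}-\kappa(I)\big)n_I .$$

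This has the form $\sum_lc_l\Pi_l$, with $c_l\ge0$ and diagonal projectors $\Pi_l$ on at most four modes. The first sum has total coefficient at most $\sum_I\kappa(I)$, so $\sum_lc_l\le q(n)$.

Add a clock of rate $uc_l/2$ for each reflection $1-2\Pi_l$. As in Lemma 2, it adds $uc_l\Pi_l$ to $\Gamma$. Now $\Gamma=uq(\hat N)$, so $M_\tau=e^{-u\Delta\tau}e^{-i\tau H}$ on the sector. The mean number of reflections is at most

$$\frac{Tuq(n)}2=\frac{q(n)}{2q(\eta)}\le\frac{n(n-1)}{2\eta(\eta-1)}\le\Big(\frac n\eta\Big)^2 .$$

The weight $w_y=e^{u\Delta(\tau+\tau')+i(\tau-\tau')y}$ again has modulus at most $e$, and Eq. (13) holds with $z=ix$.

**The estimate.** In both cases $E_0\in[-\Delta,\Delta]$ and $f\ge0$. The filter has two further properties.

- If $x\ge\delta$, then $\operatorname{Re}z\ge0$ and $f(x)\le(2/(a\delta))^{2k}=4^{-k}\le p/5$.
- If $|x|\le\delta/(32k)$, then $|z|\tau\le\sqrt2/8$ and $f(x)\ge(2-e^{\sqrt2/8})^2\ge3/5$.

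Cover $[-\Delta,\Delta]$ by a grid of $O(k\Delta/\delta)$ points with spacing at most $\delta/(32k)$. The same samples estimate $F(y)$ at every grid point, by averaging $\operatorname{Re}(w_yZ)$. By Hoeffding's inequality and a union bound, $O\big(p^{-2}\log\frac{k\Delta}{\delta\zeta}\big)$ samples make all errors smaller than $p/5$, with probability at least $1-\zeta$.

Output the least grid point whose estimate is at least $2p/5$. Every $y\le E_0-\delta$ has $F(y)\le p/5$ and is rejected. The grid point nearest $E_0$ has $F(y)\ge3p/5$ and is accepted. The output is therefore within $\delta$ of $E_0$. ∎
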